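\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}{\mathbf c}
\newcommand{\inte}{\mathbf i}
\newcommand{\PP}{\mathcal P}
\newcommand{\A}{\mathfrak A}
\newcommand{\CC}{\mathfrak C}
\newcommand{\F}{\mathfrak F}
\newcommand{\G}{\mathfrak G}
\newcommand{\HH}{\mathfrak H}
\newcommand{\Form}{\mathfrak{Form}}

\begin{document}

\title[Logics above S4 over metrizable spaces]{Topological completeness of logics above {\bf S4} over arbitrary metrizable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a topological space $X$, let $\Lambda(X)$ be the set of logics of subalgebras of the closure algebra $X^+$. Bezhanishvili, Gabelaia, and Lucero-Bryan proved that $\Lambda(\mathbf R)$ consists of the connected logics above {\bf S4}, and that $\Lambda(\mathbf Q)$ and $\Lambda(\mathbf C)$, where $\mathbf C$ is the Cantor space, consist of all logics above {\bf S4}.

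We determine $\Lambda(X)$ for every metrizable space $X$. If $X$ is dense-in-itself, then $\Lambda(X)$ consists of the intersections of $t$ connected logics when $X$ has $t<\omega$ components, and of all logics above {\bf S4} otherwise. In particular, the theorem for $\mathbf R$ holds for every connected metrizable space with more than one point. We also treat all spaces with isolated points. For scattered spaces the answer is given by a syntactic rank of logics, which takes every nonzero countable value. As an application, a metrizable space $X$ is non-scattered iff every intermediate logic is the logic of a Heyting algebra of open subsets of $X$.

In all cases the subalgebra can be chosen countable and made up of Boolean combinations of $G_\delta$-sets. The resulting Borel bound $\mathbf\Delta^0_3$ is optimal.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When $\Diamond$ is read as closure, a topological space $X$ determines a modal logic, namely the logic of the closure algebra $X^+$ of all subsets of $X$. By McKinsey and Tarski \cite{MT44} and Rasiowa and Sikorski \cite{RS63}, this logic is {\bf S4} for every dense-in-itself metrizable space, and Kremer \cite{Kre13} showed that the completeness is strong. Allowing isolated points adds few logics. By \cite{BGL15b}, the logic of a metrizable space is {\bf S4}, {\bf S4.1}, {\bf S4.Grz}, or one of the logics ${\bf S4.Grz}_n$ of bounded depth.

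Many more logics appear if valuations are confined to a subalgebra $\PP$ of $X^+$, that is, if one passes to a general space $(X,\PP)$. Write $\Lambda(X)$ for the set of logics obtained in this way. Bezhanishvili and Gabelaia \cite{BG11} found the members with the finite model property of $\Lambda(X)$ for the reals $\mathbf R$, the rationals $\mathbf Q$, and the Cantor space $\mathbf C$. Bezhanishvili, Gabelaia, and Lucero-Bryan \cite{BGL15a} removed the finite model property. Their main result is that $\Lambda(\mathbf R)$ is the set of connected logics, and they also showed that $\Lambda(\mathbf Q)$ and $\Lambda(\mathbf C)$ contain all logics above {\bf S4}. Later Lando \cite{Lan17} obtained all logics above {\bf S4} from subalgebras of the Lebesgue measure algebra, and Bezhanishvili and Fern\'andez-Duque \cite{BF21} obtained all logics above {\bf S5} from subalgebras of algebras of Baire sets modulo meager sets. These two results concern quotient algebras rather than algebras of sets.

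In this paper we determine $\Lambda(X)$ for every metrizable space $X$, with no assumption of separability, completeness, or absence of isolated points. If $X$ has infinitely many clopen subsets without isolated points, then $\Lambda(X)$ contains all logics above {\bf S4}. Otherwise $X$ is the sum of finitely many connected dense-in-itself spaces $X_1,\dots,X_t$ and a remainder $X_0$ in which every nonempty clopen set has an isolated point. The members of $\Lambda(X)$ are then the intersections of $t$ connected logics with a member of $\Lambda(X_0)$. For nonempty $X_0$ there are three possibilities.
\begin{itemize}
\item If the isolated points are not dense in $X_0$, then $\Lambda(X_0)$ consists of the logics that we call forked. They are defined by a condition on finite frames.
\item If the isolated points are dense but $X_0$ is not scattered, then $\Lambda(X_0)$ consists of the logics above {\bf S4.1}.
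\item If $X_0$ is scattered, then $\Lambda(X_0)$ depends only on the order and the size of the first finite Cantor--Bendixson derivative of $X_0$. It is described by a transfinite sequence of logics attached syntactically to each logic.
\end{itemize}
The precise statement is Theorem~\ref{main}. It also says that every member of $\Lambda(X)$ comes from a countable algebra of Boolean combinations of $G_\delta$-sets. No bound on the complexity of the sets is given in \cite{BGL15a}, so this adds information for $\mathbf R$ and $\mathbf C$ as well. We show that the hierarchies given by $t$ and by the order of the derivative do not collapse, and that the Borel class cannot be lowered.

A few words on the method. In \cite{BGL15a} one passes from $\mathbf R$ to a countable frame through the infinite binary tree with limits, and the refuting frames are laid out along consecutive intervals. We instead map $X$ directly into the Stone space of a countable closure algebra, by a limit of successive approximations. This refines Kremer's theorem by prescribing boundary values and controlling the Borel class. The use of maximal $\varepsilon$-separated sets comes from the proofs of Tarski's dissection lemma; see \cite{Kre13,GH17}. We then place the refutations on disjoint closed subsets of $X$, and combine them by a lemma that is insensitive to how these sets accumulate. That lemma generalizes the weak product used for $\mathbf C$ in \cite{BGL15a}. The use of forks and the special role of {\bf S4.2} are taken from \cite{BG11,BGL15a}. For scattered spaces we iterate a modal form of Hosoi's operation $\Delta$ \cite{Hos69} into the transfinite.

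Section~\ref{prelim} fixes notation and Section~\ref{tools} develops the tools. Sections~\ref{dense}, \ref{nonscat}, and~\ref{scat} treat spaces with a dense-in-itself open part, non-scattered spaces, and scattered spaces. Section~\ref{general} contains the main result, and Section~\ref{sharp} shows that it is sharp. Section~\ref{int} is devoted to intermediate logics.

\section{Preliminaries}\label{prelim}

We use \cite{CZ97} as a general reference. A \emph{logic} is a consistent normal extension of {\bf S4}. The set $\Form$ of all formulas plays only an auxiliary role. Recall that ${\bf S4.1}={\bf S4}+\Box\Diamond p\to\Diamond\Box p$ and ${\bf S4.2}={\bf S4}+\Diamond\Box p\to\Box\Diamond p$.

The logic of a closure algebra $\A$ is denoted by $L(\A)$. An element $u$ is \emph{regular open} if $u=\Box\Diamond u$. The interior of a closed element is regular open, and $\A$ validates {\bf S4.2} iff all its regular open elements are closed. A nontrivial algebra is \emph{connected} if $0$ and $1$ are its only clopen elements. It is \emph{well-connected} if $\Box a\vee\Box b=1$ implies $a=1$ or $b=1$. As in \cite{BG11,BGL15a}, a logic is \emph{connected} (\emph{well-connected}) if it is the logic of a connected (well-connected) algebra.

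By a \emph{descriptive frame} $W$ we always mean the dual of a \emph{countable} closure algebra. Thus $W$ is a metrizable Stone space with a quasi-order $R$. Its clopen subsets are called \emph{admissible}, and we write $\Diamond a=R^{-1}(a)$. We say that $w$ \emph{sees} $v$ if $wRv$. The following facts are standard \cite{CZ97,Esa19}.
\begin{itemize}
\item Each $R(w)$ is closed, and $R^{-1}(F)$ is closed for closed $F$.
\item Every point sees a maximal cluster, and maximal clusters are closed.
\item If the algebra is finitely generated, then all clusters are finite.
\item If $W$ validates {\bf S4.1}, then all maximal clusters are singletons.
\end{itemize}
A point $m$ is \emph{terminal} if $R(m)=\{m\}$. The terminal points form a closed set, since its complement is the union of the admissible sets $\Diamond a-a$.

Spaces are nonempty unless stated otherwise. We write $\cl$, $\inte$, $\partial$ for closure, interior, and boundary. We put
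\[
\Lambda(X)=\{L(\PP):\PP\text{ is a subalgebra of }X^+\},\qquad \Lambda(\varnothing)=\{\Form\}.
\]
Restriction to an open subspace $U$ is a homomorphism $X^+\to U^+$.

The Cantor--Bendixson derivatives of $X$ are denoted by $X^{(\alpha)}$. They are closed, and $U^{(\alpha)}=U\cap X^{(\alpha)}$ for open $U$. The space $X$ is \emph{scattered} if some $X^{(\alpha)}$ is empty, and \emph{weakly scattered} if its isolated points are dense. In the latter case $X^+$ validates {\bf S4.1}. We need the following theorem, which was also used in \cite{BGL15b}.

\begin{theorem}[Telg\'arsky \cite{Tel68}]\label{telg}
Every open cover of a scattered metrizable space is refined by a partition into open sets. In particular, such a space has a basis of clopen sets.
\end{theorem}

\begin{definition}
A subset of a metrizable space $X$ is \emph{tame} if it is a finite Boolean combination of $G_\delta$-sets. A logic is \emph{realized over $X$} if it is the logic of a countable subalgebra of $X^+$ consisting of tame sets.
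\end{definition}

The tame sets form a subalgebra of $X^+$. A tame subset of a $G_\delta$-subspace of $X$, in particular of a locally closed subspace, is tame in $X$.

\section{Modal maps and gluing}\label{tools}

Throughout this section $X$ is a metrizable space and $W$ is a descriptive frame.

\begin{definition}
A map $f:X\to W$ is \emph{modal} if, for all $x\in X$ and all admissible $a$,
\begin{equation}\label{modal}
x\in\cl f^{-1}(a)\iff f(x)\in\Diamond a.
\end{equation}
It is \emph{tame} if $f^{-1}(a)$ is tame for all admissible $a$.
\end{definition}

If $f$ is modal, then $\PP_f=\{f^{-1}(a):a\text{ admissible}\}$ is a countable subalgebra of $X^+$ and a homomorphic image of the algebra of $W$. So $\PP_f$ validates the logic of $W$, and it refutes every formula that is refuted in $W$ at a point of $f(X)$. Condition (\ref{modal}) is local in $x$. A constant map with a terminal value is modal.

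\begin{lemma}\label{patch}
Let $F\subseteq X$ be closed, and let $h:F\to W$ and $g:X-F\to W$ be modal. Suppose that each $x\in\partial F$ has a neighborhood $N$ with $g(N-F)\subseteq R(h(x))$. Then $h\cup g$ is modal. It is tame if $h$ and $g$ are.
\end{lemma}

\begin{proof}
By locality it suffices to check (\ref{modal}) at $x\in\partial F$. If $h(x)\in\Diamond a$, then $x\in\cl h^{-1}(a)$. If $h(x)\notin\Diamond a$, then $x\notin\cl h^{-1}(a)$. Moreover, $R(h(x))$ misses $a$, so $N$ misses $g^{-1}(a)$. The statement on tameness is clear.
\end{proof}

\begin{lemma}\label{glue}
Let $F_0,F_1,\dots$ be a finite or infinite sequence of pairwise disjoint closed subsets of $X$, and let $\mathcal B,\PP_0,\PP_1,\dots$ be subalgebras of $X^+$. Suppose that, for each $k$, we have $\mathcal B\subseteq\PP_k$ and every member of $\PP_k$ agrees outside $F_k$ with a member of $\mathcal B$. Then the subalgebra $\PP$ generated by $\bigcup_k\PP_k$ satisfies $L(\PP)=\bigcap_kL(\PP_k)$.
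\end{lemma}

\begin{proof}
Clearly $L(\PP)\subseteq\bigcap_k L(\PP_k)$. Let $\varphi\in\bigcap_kL(\PP_k)$. A valuation in $\PP$ sends the letters of $\varphi$ into the subalgebra $\mathcal Q$ generated by some $\PP_0,\dots,\PP_n$. The open sets
\[
O_k=X-\bigcup\{F_j:j\le n,\ j\ne k\}\qquad(k\le n)
\]
cover $X$. For $j\ne k$, restriction to $O_k$ sends $\PP_j$ into the image of $\mathcal B$. Hence it sends $\mathcal Q$ onto the image of $\PP_k$. Therefore $\varphi$ is true on each $O_k$, and so on $X$.
\end{proof}

If the $\PP_k$ are countable and consist of tame sets, then the same holds for $\PP$. The hypothesis of the lemma holds with $\mathcal B=\{\varnothing,X\}$ whenever $\PP_k=\PP_{f_k}$ for a modal map $f_k$ that is constant outside $F_k$.

The next lemma is our source of modal maps.

\begin{lemma}\label{basic}
Let $X$ be dense-in-itself, let $S\subseteq X$ be closed and nowhere dense, and let $f_0:X\to W$ be locally constant. Then there is a tame modal map $f:X\to W$ such that $f_0(x)\,R\,f(x)$ for all $x\in X$, and $f=f_0$ on $S$.
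\end{lemma}

\begin{proof}
Fix a metric on $X$. List the admissible sets as $a_0,a_1,\dots$, each infinitely often. Starting from $f_0$ and $S_0=S$, we construct maps $f_n:X\to W$ and closed nowhere dense sets $S_n$ such that:
\begin{enumerate}
\item[(a)] for admissible $a$, the set $f_n^{-1}(a)$ is an $F_\sigma$, and it is open if $a$ is an upset;
\item[(b)] every $x$ lies in the closure of the interior of its fiber $f_n^{-1}(f_n(x))$.
\end{enumerate}

Let $O_n$ be the open set of those $y\notin S_n$ such that $f_n$ is constant near $y$ and $f_n(y)\in\Diamond a_n$. By (b), $O_n$ is dense in $f_n^{-1}(\Diamond a_n)$. Let $T_n$ be a maximal subset of $O_n$ whose points are at mutual distance at least $2^{-n}$. Then
\begin{equation}\label{near}
\text{every point of $f_n^{-1}(\Diamond a_n)$ is within $2^{1-n}$ of a point of $T_n$.}
\end{equation}
For $y\in T_n$ choose $v_y\in a_n$ with $f_n(y)\,R\,v_y$. Also choose a regular open neighborhood $B_y$ of $y$ such that $\cl B_y$ lies in $O_n$ and within $2^{-n-2}$ of $y$, and $f_n$ is constant on a neighborhood of $\cl B_y$. The sets $\cl B_y$ are at mutual distance at least $2^{-n-1}$. Let $f_{n+1}$ be $v_y$ on each $B_y$ and $f_n$ elsewhere. Put $S_{n+1}=S_n\cup T_n$. This set is closed and nowhere dense, because $T_n$ is closed and discrete and $X$ is dense-in-itself.

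For admissible $a$, let $U_n(a)=\bigcup\{B_y:y\in T_n,\ v_y\in a\}$. Then
\[
f_{n+1}^{-1}(a)=\bigl(f_n^{-1}(a)-U_n(W)\bigr)\cup U_n(a),
\]
and this equals $f_n^{-1}(a)\cup U_n(a)$ if $a$ is an upset. So (a) persists. Condition (b) needs checking only at points $x\in\cl B_y-B_y$. Since $B_y$ is regular open, such an $x$ lies in the closure of $X-\cl B_y$. Near $x$, the map $f_{n+1}$ is constantly $f_{n+1}(x)$ on that open set. So (b) persists too.

By construction $f_n(x)\,R\,f_{n+1}(x)$ for all $x$, and $f_k=f_n$ on $S_n$ for $k\ge n$. For admissible $a$, let
\[
I(a)=\{x: f_n(x)\in a\text{ for infinitely many }n\}.
\]
Given $x$, put $e_0=W$. Let $e_{k+1}=e_k\cap a_k$ if $x\in I(e_k\cap a_k)$, and $e_{k+1}=e_k-a_k$ otherwise. Then $x\in I(e_k)$ for all $k$, and $\bigcap_ke_k$ is a single point, which we call $f(x)$. It is a cluster point of the sequence $(f_n(x))$. Therefore $f=f_n$ on $S_n$. Since $R(f_n(x))$ is closed, we also have $f_n(x)\,R\,f(x)$ for all $n$ and $x$.

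\medskip
\noindent{\bf Claim 1:} $f$ is modal.

\smallskip
\noindent{\em Proof:} Let $f(x)\in\Diamond a$. Then $f_n(x)\in\Diamond a$ for all $n$. If $a_n=a$, then by (\ref{near}) some $y\in T_n$ is within $2^{1-n}$ of $x$, and $f(y)=v_y\in a$. As there are infinitely many such $n$, we get $x\in\cl f^{-1}(a)$.

Now let $f(x)\notin\Diamond a$. The admissible upset $u=W-\Diamond a$ contains $f(x)$, hence some $f_n(x)$. By (a), $f_n^{-1}(u)$ is a neighborhood of $x$. The map $f$ sends it into $u$, which misses $a$.

\medskip
\noindent{\bf Claim 2:} $f$ is tame.

\smallskip
\noindent{\em Proof:} Whether $f(x)\in a_k$ is decided by the membership of $x$ in finitely many sets $I(a)$, which depend only on $k$. So it suffices to show that each $I(a)$ is tame. Distinguishing whether or not $x$ lies in infinitely many $U_n(W)$, we obtain
\[
I(a)=\bigcap_k\bigcup_{n\ge k}U_n(a)\ \cup\ \bigcup_k\Bigl(f_k^{-1}(a)-\bigcup_{n\ge k}U_n(W)\Bigr).
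\]
This is the union of a $G_\delta$ and an $F_\sigma$.
\end{proof}

\begin{corollary}\label{ball}
Let $F$ be a nonempty regular closed subset of $X$ without isolated points, and let $w\in W$. Then there is a tame modal map $h:F\to W$ that takes the value $w$ and equals $w$ on $\partial F$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{basic} to the space $F$, the constant map $w$, and $S=\partial F\cup\{x\}$ for some $x\in F$.
\end{proof}

\section{Connected logics and completeness over dense-in-itself spaces}\label{dense}

For finite $n\ge1$, let $\CC_n$ be the $n$-element cluster. The \emph{fork} $\F_n$ is obtained from $\CC_n$ by adding a terminal point $m$ and a root $r$ that sees $m$ and $\CC_n$.

\begin{definition}
A logic $L$ is \emph{forked} if $\CC_n\models L$ implies $\F_n\models L$ for every finite $n\ge2$.
\end{definition}

Every logic above {\bf S4.1} is vacuously forked. We will use the formulas
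\[
\theta^n_i=q_i\wedge\bigwedge_{1\le j\le n,\ j\ne i}\neg q_j,\qquad \rho_n=\Box\bigwedge_{i=1}^n\Diamond\theta^n_i .
\]
Part (2) of the next lemma goes back to \cite[Lem.~4.2]{BG11}.

\begin{lemma}\label{necfork}
\begin{enumerate}
\item[]
\item If every nonempty clopen subset of $X$ contains an isolated point, then every member of $\Lambda(X)$ is forked.
\item A connected logic is forked or above {\bf S4.2}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=L(\A)$, and let $\CC_n\models L$ with $n\ge2$. Then $\neg\rho_n\notin L$. So there are pairwise disjoint $p_1,\dots,p_n\in\A$ and a regular open $u\ne0$ with $u\le\Diamond p_i$ for all $i$.

Suppose first that $u$ is not closed. Put $c_i=p_i\wedge u$ for $i<n$, and
\[
c_n=u-(c_1\vee\dots\vee c_{n-1}),\qquad b=\Diamond u-u,\qquad e=\neg\Diamond u.
\]
Then $b\ne0$ and $\Diamond b=b$. Since $u$ is open, $\Diamond c_i=\Diamond u=c_1\vee\dots\vee c_n\vee b$. Since $u$ is regular open, $\Diamond e=\neg u=e\vee b$. Thus $c_1,\dots,c_n,b,e$ are the atoms of a subalgebra isomorphic to $\F_n^+$, and $\F_n\models L$.

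(1) Here we take $\A$ to be a subalgebra of $X^+$. The set $u$ is nonempty, open, and has no isolated points because $n\ge2$. So it is not closed.

(2) Take $\A$ connected, and suppose that $L$ is not above {\bf S4.2}. If $u$ is closed, then $u=1$. In that case we may replace $u$ by any regular open element that is not closed, and there is one.
\end{proof}

\begin{theorem}\label{forked}
If a metrizable space $X$ is not weakly scattered, then every forked logic is realized over $X$.
\end{theorem}

\begin{proof}
Let $L$ be forked, with non-theorems $\varphi_0,\varphi_1,\dots$. The space $X$ has a nonempty open subset without isolated points. Inside it choose pairwise disjoint regular closed subsets $F_k$ of $X$, and nonempty regular closed sets $E_k\subseteq\inte F_k$. Closures of small open balls will do. By Lemma~\ref{glue}, it suffices to find for each $k$ a tame modal map into a descriptive frame for $L$ that is constant outside $F_k$ and takes a value at which $\varphi_k$ is refuted.

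Fix $k$. The formula $\varphi_k$ is refuted at a point $w$ of the dual $W$ of a finitely generated algebra validating $L$. Let $C\subseteq R(w)$ be a maximal cluster. It has a finite size $n$, and $\CC_n\models L$. We first define a tame modal map $g$ on $X$ that sends $\inte F_k$ into $C$ and is constant outside $F_k$.

If $n=1$, let $g$ be constant with value in $C$. If $n\ge2$, add two points $r,m$ to $W$, isolated in the Stone topology, with $R(m)=\{m\}$ and $R(r)=\{r,m\}\cup C$. The result is a descriptive frame. It is the union of the generated subframes $W$ and $R(r)\cong\F_n$, so it validates $L$. Lemma~\ref{basic}, applied to a constant map with value in $C$, gives a tame modal map $g:\inte F_k\to C$. Each of its $n$ fibers is dense in $\inte F_k$. Extend $g$ by $r$ on $\partial F_k$ and by $m$ on $X-F_k$. Every point of $\partial F_k$ lies in the closure of both $\inte F_k$ and $X-F_k$. So it lies in $\cl g^{-1}(a)$ iff $a$ meets $R(r)$. Thus $g$ is modal.

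Now take $h:E_k\to W$ from Corollary~\ref{ball} for the point $w$. Since $g(\inte F_k)\subseteq R(w)$, Lemma~\ref{patch} shows that the map equal to $h$ on $E_k$ and to $g$ elsewhere is as required.
\end{proof}

\begin{theorem}\label{connected}
Every connected logic is realized over every dense-in-itself metrizable space $X$.
\end{theorem}

\begin{proof}
By Lemma~\ref{necfork}(2) and Theorem~\ref{forked}, we may assume that the connected logic $L$ is above {\bf S4.2}. Let $L=L(\A)$ with $\A$ connected. Passing to a subalgebra that still refutes the non-theorems $\varphi_0,\varphi_1,\dots$, we may assume that $\A$ is countable. Let $W$ be its dual, and let $\varphi_k$ be refuted at $w_k$.

As observed in \cite[Sec.~9]{BGL15a}, $W$ has only one maximal cluster $C$. Indeed, if an admissible set $a$ contained one maximal cluster and missed another, then $\Box\Diamond a$ would be a clopen element other than $0$ and $1$. So every point sees all of $C$. Being a nonempty closed subset of a metrizable Stone space, $C$ is the image of a continuous retraction $\pi:W\to C$ \cite[Prop.~2.8]{Kec95}.

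Choose nonempty regular closed sets $F_k\subseteq X$ lying in pairwise disjoint open sets, and points $x_k\in F_k$. The set $Y=\bigcup_kF_k$ is locally closed and dense-in-itself, and each $F_k$ is clopen in $Y$. Apply Lemma~\ref{basic} to $Y$, the map equal to $w_k$ on $F_k$, and $S=\{x_k:k\in\omega\}$. We get a tame modal map $h:Y\to W$ with $h(x_k)=w_k$. The same lemma gives a tame modal map $g:X\to C$. Let $e:X\to C$ be $\pi\circ h$ on $Y$ and $g$ on $X-Y$. This map is tame.

We check that $e$ is modal. If an admissible $a$ misses $C$, then $e^{-1}(a)$ and $e^{-1}(\Diamond a)$ are empty. If $a$ meets $C$, then $\Diamond a=\Diamond\pi^{-1}(a)=W$. Hence $h^{-1}(\pi^{-1}(a))$ is dense in $Y$, and $g^{-1}(a)-\cl Y$ is dense in $X-\cl Y$. So $e^{-1}(a)$ is dense in $X$, as required.

Let $f_k$ be $h$ on $F_k$ and $e$ elsewhere. By Lemma~\ref{patch}, $f_k$ is a tame modal map. So $\PP_{f_k}$ validates $L$ and refutes $\varphi_k$. Since $\pi\circ f_k=e$, we have $\PP_e\subseteq\PP_{f_k}$. Also, $f_k^{-1}(a)$ agrees with $e^{-1}(a)$ outside $F_k$. Lemma~\ref{glue} with $\mathcal B=\PP_e$ completes the proof.
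\end{proof}

\begin{theorem}\label{infinite}
If a metrizable space $X$ has pairwise disjoint nonempty clopen subsets $F_0,F_1,\dots$ without isolated points, then every logic is realized over $X$.
\end{theorem}

\begin{proof}
Let $L$ have non-theorems $\varphi_0,\varphi_1,\dots$. By Corollary~\ref{ball}, there is a countable subalgebra $\mathcal Q_k$ of $F_k^+$, consisting of tame sets, that validates $L$ and refutes $\varphi_k$. Let $\PP_k$ consist of the sets $E$ and $E\cup(X-F_k)$ with $E\in\mathcal Q_k$. This is the product of $\mathcal Q_k$ and the two-element algebra, so it has the same logic as $\mathcal Q_k$. Apply Lemma~\ref{glue} with $\mathcal B=\{\varnothing,X\}$.
\end{proof}

\section{Logics above {\bf S4.1} and completeness over non-scattered spaces}\label{nonscat}

\begin{theorem}\label{mck}
If a metrizable space $X$ is not scattered, then every logic above {\bf S4.1} is realized over $X$.
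\end{theorem}

\begin{proof}
Let $Y$ be the perfect kernel of $X$. It is nonempty, closed, and dense-in-itself, and $X-Y$ is open and scattered. A logic $L$ above {\bf S4.1} is forked. So by Theorem~\ref{forked}, $L=L(\PP)$ for a countable subalgebra $\PP$ of $Y^+$ consisting of tame sets. Let $W$ be the dual of $\PP$, and let $h:Y\to W$ send $y$ to $\{E\in\PP:y\in E\}$. Then $h$ is a tame modal map with $\PP_h=\PP$. It suffices to extend $h$ to a tame modal map $f:X\to W$, since $\PP_f$ then validates $L$ and refutes whatever $\PP_h$ refutes.

Fix a metric $d$. By Theorem~\ref{telg}, $X-Y$ has a partition into nonempty open sets $O$, each contained in a ball with some center $x_O\in X-Y$ and radius $d(x_O,Y)/2$. Choose $y_O\in Y$ with $d(x_O,y_O)<2d(x_O,Y)$. Define $\pi:X\to Y$ to be the identity on $Y$ and $y_O$ on $O$. For $z\in O$ we have $d(z,y_O)\le5d(z,Y)$. Hence $d(y,\pi(z))\le6d(y,z)$ for all $y\in Y$ and $z\in X$, and $\pi$ is continuous.

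Since $W$ validates {\bf S4.1}, each $h(y_O)$ sees a terminal point $m_O$. Let $f$ be $h$ on $Y$ and $m_O$ on $O$. Then $f$ is tame, and (\ref{modal}) holds on $X-Y$. Let $y\in Y$. If $h(y)\in\Diamond a$, then $y\in\cl h^{-1}(a)$. Otherwise put $u=W-\Diamond a$. The set $h^{-1}(u)$ is open in $Y$, so $\pi^{-1}h^{-1}(u)$ is a neighborhood of $y$ in $X$. As $h(\pi(z))\,R\,f(z)$ for all $z$, this neighborhood is sent by $f$ into $u$, which misses $a$. Thus $f$ is modal.
\end{proof}

\section{The rank of a logic and completeness over scattered spaces}\label{scat}

For a set $M$ of formulas, put
\[
\Delta M=\{p\to\Box(\neg p\to\varphi):\varphi\in M,\ p\text{ a letter not occurring in }\varphi\}.
\]
Informally, $\Delta M$ says that $M$ holds at all nearby points other than the present one.

\begin{definition}
For a logic $L$ define
\[
L_0=\Form,\qquad L_{\alpha+1}=L+\Delta L_\alpha,\qquad L_\lambda=\bigcap_{\alpha<\lambda}L_\alpha\quad(\lambda\text{ a limit}),
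\]
where $+$ denotes the least normal extension. The \emph{rank} of $L$ is the least $\alpha$ with $L_\alpha=L$, if there is one.
\end{definition}

We have $L\subseteq L_{\alpha+1}\subseteq L_\alpha$, so $L_\alpha=\bigcap_{\gamma<\alpha}L_{\gamma+1}$ for all $\alpha>0$. Once $L_{\alpha+1}=L_\alpha$, the sequence is constant. Since there are countably many formulas, this happens at a countable ordinal. In particular, ranks are countable.

\begin{lemma}\label{sound}
Let $X$ be any topological space, and let $\PP$ be a subalgebra of $X^+$ validating $L$. Then every member of $L_\alpha$ is true on $X-X^{(\alpha)}$ under every valuation in $\PP$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. The zero and limit cases are clear. The formulas that are true on a given open set under all valuations in $\PP$ form a normal extension of $L$. So in the successor case it suffices to consider $p\to\Box(\neg p\to\varphi)$ with $\varphi\in L_\alpha$. A point $x\notin X^{(\alpha+1)}$ has a neighborhood $N$ with $N-\{x\}\subseteq X-X^{(\alpha)}$. If $p$ is true at $x$, then $\neg p\to\varphi$ is true on $N$.
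\end{proof}

For the converse, fix $L$ and let $W$ be its canonical descriptive frame. Its points are the maximal $L$-consistent sets, and its admissible sets are given by formulas. Put $K_\alpha=\{w\in W:L_\alpha\subseteq w\}$.

\begin{lemma}\label{K}
\begin{enumerate}
\item[]
\item If $w\in K_{\alpha+1}$, then $R(w)-\{w\}\subseteq K_\alpha$.
\item An admissible set that meets $K_\alpha$ meets $K_{\gamma+1}$ for some $\gamma<\alpha$.
\item Every point of $K_\alpha$ sees a terminal point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $wRv$ and $v\ne w$, and take $\psi\in w-v$. For $\varphi\in L_\alpha$ we have $\psi\to\Box(\neg\psi\to\varphi)\in w$, so $\varphi\in v$.

(2) If $\psi\in w\in K_\alpha$, then $\neg\psi\notin L_\alpha$. So $\neg\psi\notin L_{\gamma+1}$ for some $\gamma<\alpha$, and $L_{\gamma+1}\cup\{\psi\}$ extends to a point of $W$.

(3) The set $Z$ of points that see a terminal point is closed. Suppose $K_{\gamma+1}\subseteq Z$ for all $\gamma<\alpha$. Then $K_\alpha\subseteq Z$ by (2). By (1), a point of $K_{\alpha+1}$ is terminal or sees a point of $K_\alpha$. So $K_{\alpha+1}\subseteq Z$, and induction applies.
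\end{proof}

\begin{lemma}\label{sequence}
Let $X$ be scattered and metrizable, let $x\in X^{(\alpha)}$, and let $\gamma_j<\alpha$ for $j\in\omega$. Then there are pairwise disjoint clopen sets $X_j$, not containing $x$, such that $X_j$ meets $X^{(\gamma_j)}$ and every neighborhood of $x$ contains all but finitely many $X_j$.
\end{lemma}

\begin{proof}
The point $x$ is a limit point of $X^{(\gamma_j)}$. So we can choose $x_j\in X^{(\gamma_j)}-\{x\}$ outside $X_0\cup\dots\cup X_{j-1}$ and within $2^{-j}$ of $x$. Let $X_j$ be a sufficiently small clopen neighborhood of $x_j$.
\end{proof}

\begin{lemma}\label{scatmap}
Let $X$ be scattered and metrizable, let $x\in X^{(\alpha)}$ and $w\in K_{\alpha+1}$, and let $u$ be an admissible upset containing $w$. Then there is a modal map $f:X\to W$ with $f(x)=w$ and $f(X)\subseteq u$ such that $f^{-1}(a)$ is an $F_\sigma$ for all admissible $a$.
\end{lemma}

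\begin{proof}
We use induction on $\alpha$. If $w$ is terminal, the constant map works. Otherwise list the admissible sets $a$ with $w\in\Diamond a-a$ as $a_0,a_1,\dots$, each infinitely often. Choose admissible upsets $u\supseteq u_0\supseteq u_1\supseteq\cdots$ containing $w$ such that every admissible upset containing $w$ contains some $u_j$.

The set $a_j\cap u_j$ meets $R(w)-\{w\}$. By Lemma~\ref{K}(1) and (2), there are $\gamma_j<\alpha$ and $v_j\in K_{\gamma_j+1}\cap a_j\cap u_j$. Take the sets $X_j$ from Lemma~\ref{sequence}, and points $x_j\in X_j^{(\gamma_j)}$. The induction hypothesis gives modal maps $f_j:X_j\to u_j$ with $f_j(x_j)=v_j$. Let $m\in R(w)$ be terminal. Define $f$ to be $w$ at $x$, $f_j$ on $X_j$, and $m$ on the rest of $X$, which is open. Then $f(X)\subseteq u$, preimages of admissible sets are $F_\sigma$, and (\ref{modal}) holds at all points other than $x$.

It remains to check (\ref{modal}) at $x$. If $w\in a$, both sides hold. If $w\in\Diamond a-a$, then $f(x_j)\in a$ for infinitely many $j$, so $x\in\cl f^{-1}(a)$. If $w\notin\Diamond a$, then $W-\Diamond a$ contains $w$, $m$, and all but finitely many $u_j$. So $f^{-1}(a)$ is contained in finitely many $X_j$, and $x\notin\cl f^{-1}(a)$.
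\end{proof}

\begin{theorem}\label{scattered}
Let $X$ be a scattered metrizable space. Let $\beta$ be the least ordinal for which $X^{(\beta)}$ is finite, and let $n=|X^{(\beta)}|\ge0$. For a logic $L$, the following are equivalent.
\begin{enumerate}
\item $L\in\Lambda(X)$.
\item $L$ is realized over $X$.
\item $L=L_{\beta+1}$, and $L=L_\beta\cap M_1\cap\dots\cap M_n$ for some well-connected logics $M_1,\dots,M_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X^{(\beta)}=\{y_1,\dots,y_n\}$. The implication (2)$\Rightarrow$(1) is trivial.

(1)$\Rightarrow$(3): Let $L=L(\PP)$. Since $X^{(\beta+1)}=\varnothing$, Lemma~\ref{sound} gives $L_{\beta+1}=L$. The members of $\PP$ that are neighborhoods of $y_i$ form a proper filter closed under interior. The quotient by this filter is well-connected, because $y_i\in\inte A\cup\inte B$ implies that $A$ or $B$ is a neighborhood of $y_i$. Let $M_i\supseteq L$ be the logic of the quotient. Under every valuation in $\PP$, the members of $M_i$ are true at $y_i$, and those of $L_\beta$ are true on $X-X^{(\beta)}$. Hence $L=L_\beta\cap M_1\cap\dots\cap M_n$.

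(3)$\Rightarrow$(2): Note that $K_{\beta+1}=W$. Call $(Z,z,w)$ a \emph{piece} if $Z\subseteq X$ is closed, $\partial Z\subseteq\{z\}$, and for some $\gamma$ we have $z\in Z^{(\gamma)}$ and $w\in K_{\gamma+1}$. Given a piece, Lemma~\ref{scatmap} provides a tame modal map $Z\to W$ sending $z$ to $w$. By Lemmas~\ref{K}(3) and~\ref{patch}, it extends to a tame modal map on $X$ whose value outside $Z$ is a fixed terminal point of $R(w)$. So by Lemma~\ref{glue} it suffices to find countably many pieces with pairwise disjoint sets $Z$ such that, for each $\varphi\notin L$, some substitution instance of $\Box\varphi$ fails at one of their points $w$.

We first choose the points of $W$. If $\beta>0$, list the formulas outside $L_\beta$ as $\varphi_0,\varphi_1,\dots$. Choose $\gamma_k<\beta$ and $v_k\in K_{\gamma_k+1}$ with $\varphi_k\notin v_k$.

For $1\le i\le n$, we argue as in \cite[Sec.~5]{BGL15a}. Rename the letters in the non-theorems of $M_i$ to obtain formulas $\psi_0,\psi_1,\dots$ with pairwise disjoint sets of letters. A single valuation in a well-connected algebra with logic $M_i$ refutes all of them. So no disjunction $\Box\psi_0\vee\dots\vee\Box\psi_j$ belongs to $M_i$, and hence none belongs to $L$. Therefore there is $w_i\in W$ containing all $\neg\Box\psi_j$.

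By (3), the points $v_k$ and $w_i$ together take care of all non-theorems of $L$. If $L=L_\beta$, the $v_k$ suffice. We now choose the subsets of $X$.

\smallskip
\noindent\underline{{\bf Case 1:} $n=0$.} Then $\beta>0$ and $L=L_\beta$. We choose pairwise disjoint clopen sets $F_k$ recursively, so that $Y=X-\bigcup_{j<k}F_j$ has $Y^{(\gamma)}$ infinite for all $\gamma<\beta$. Let $x_k$ be an isolated point of $Y^{(\gamma_k)}$, and let $F_k\subseteq Y$ be clopen with $F_k\cap Y^{(\gamma_k)}=\{x_k\}$. Then $(Y-F_k)^{(\gamma)}$ is infinite for $\gamma_k\le\gamma<\beta$, hence for all $\gamma<\beta$. Use the pieces $(F_k,x_k,v_k)$.

\smallskip
\noindent\underline{{\bf Case 2:} $n>0$ and $L=L_\beta$.} Again $\beta>0$. Apply Lemma~\ref{sequence} to $y_1$ and the ordinals $\gamma_k$. Use the pieces $(X_k,x_k,v_k)$, where $x_k\in X_k^{(\gamma_k)}$.

\smallskip
\noindent\underline{{\bf Case 3:} $n>0$ and $L\ne L_\beta$.} Then $L_{\beta+1}\ne L_\beta$, so $\beta$ is countable. Choose pairwise disjoint clopen neighborhoods $Y_i$ of the $y_i$. If $\beta=0$, use the pieces $(Y_i,y_i,w_i)$.

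If $\beta>0$, apply Lemma~\ref{sequence} in $Y_1$ to $y_1$ and a sequence of ordinals whose term of index $2k$ is $\gamma_k$ and whose odd terms list each ordinal below $\beta$ infinitely often. The set $Z=\{y_1\}\cup\bigcup_kX_{2k+1}$ is closed, and $\partial Z\subseteq\{y_1\}$. For each $\gamma<\beta$ the point $y_1$ is a limit point of $Z^{(\gamma)}$, so $y_1\in Z^{(\beta)}$. Use the piece $(Z,y_1,w_1)$, the pieces $(Y_i,y_i,w_i)$ for $i\ge2$, and the pieces $(X_{2k},x_k,v_k)$ with $x_k\in X_{2k}^{(\gamma_k)}$.
\end{proof}

\begin{remark}\label{ordinals}
For $n=0$, condition (3) says that $L$ has rank at most $\beta$. So for countable $\alpha\ge1$, the ordinal space $\omega^\alpha$ yields exactly the logics of rank at most $\alpha$. If all countable derivatives of a scattered metrizable space are nonempty, then it yields exactly the logics that have a rank.

The logics of rank at most $\omega$ are the logics above {\bf S4.Grz} with the finite model property. Indeed, for finite $k$, Lemma~\ref{K}(1) shows that $K_k$ is a poset of depth at most $k$. So $L_k$ is the logic of a class of finite posets, by Segerberg's theorem on logics of finite depth \cite{CZ97}. Conversely, by Lemma~\ref{sound}, a finite poset that validates $L$ validates some $L_k$.
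\end{remark}

\section{Completeness for general spaces over an arbitrary metrizable space}\label{general}

Let $X$ be metrizable. The clopen subsets of $X$ without isolated points form an ideal in the Boolean algebra of clopen sets. If this ideal is infinite, then it contains infinitely many pairwise disjoint nonempty sets, and we put $t(X)=\omega$. If it is finite, let $X_1,\dots,X_t$ be its atoms, and put $t(X)=t$ and $X_0=X-(X_1\cup\dots\cup X_t)$. In this case $X_1,\dots,X_t$ are connected and dense-in-itself, and every nonempty clopen subset of $X_0$ contains an isolated point. Both $t=0$ and $X_0=\varnothing$ may occur.

\begin{theorem}[Main Result]\label{main}
Let $X$ be a metrizable space and let $L$ be a logic above {\bf S4}. The following are equivalent.
\begin{enumerate}
\item $L$ is the logic of a subalgebra of $X^+$.
\item $L$ is the logic of a countable subalgebra of $X^+$ consisting of Boolean combinations of $G_\delta$-sets.
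\item Either $t(X)=\omega$, or $t(X)=t<\omega$ and $L=N\cap M_1\cap\dots\cap M_t$, where $M_1,\dots,M_t$ are connected logics and $N$ is as follows.
\begin{enumerate}
\item If $X_0$ is empty, then $N=\Form$.
\item If $X_0$ is not weakly scattered, then $N$ is a forked logic.
\item If $X_0$ is weakly scattered but not scattered, then $N$ is a logic above {\bf S4.1}.
\item If $X_0$ is nonempty and scattered, $\beta$ is least with $X_0^{(\beta)}$ finite, and $n=|X_0^{(\beta)}|$, then $N$ is a logic of rank at most $\beta+1$ that is the intersection of $N_\beta$ with $n$ well-connected logics.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (2)$\Rightarrow$(1) is trivial. If $t(X)=\omega$, then (2) holds by Theorem~\ref{infinite}. So let $t(X)=t<\omega$.

(1)$\Rightarrow$(3): A subalgebra of $X^+$ is a subdirect product of its restrictions to the clopen sets $X_0,\dots,X_t$. So $L=N\cap M_1\cap\dots\cap M_t$ with $N\in\Lambda(X_0)$ and $M_i\in\Lambda(X_i)$. Each $M_i$ is connected because $X_i$ is. Case (a) is clear. Case (b) follows from Lemma~\ref{necfork}(1), case (c) from the validity of {\bf S4.1} in $X_0^+$, and case (d) from Theorem~\ref{scattered}.

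(3)$\Rightarrow$(2): By Theorem~\ref{connected}, $M_i$ is realized over $X_i$. In cases (b), (c), and (d), $N$ is realized over $X_0$ by Theorems~\ref{forked}, \ref{mck}, and~\ref{scattered}, respectively. The product of the realizing algebras is a countable subalgebra of $X^+$ that consists of tame sets and has logic $L$.
\end{proof}

If $X$ is dense-in-itself, then $t(X)$ is the number of components of $X$ when this number is finite, and is $\omega$ otherwise. This gives the following extension of the results of \cite{BGL15a} on $\mathbf R$, $\mathbf Q$, and $\mathbf C$.

\begin{corollary}\label{crowded}
Let $X$ be a dense-in-itself metrizable space.
\begin{enumerate}
\item If $X$ is connected, then $\Lambda(X)$ is the set of connected logics.
\item If $X$ has $t<\omega$ components, then $\Lambda(X)$ is the set of intersections of $t$ connected logics.
\item If $X$ has infinitely many components, then $\Lambda(X)$ is the set of all logics.
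\end{enumerate}
\end{corollary}

\section{Sharpness of the main result}\label{sharp}

We begin with the number of components. The frames below are variants of the antichains of Jankov and Fine; see \cite{Fin74b,CZ97}.

\begin{theorem}\label{degree}
For each $t\ge1$, some intersection of $t+1$ connected logics is not an intersection of $t$ connected logics. Some logic is not a finite intersection of connected logics.
\end{theorem}

\begin{proof}
For $k\ge2$, let $\G_k$ consist of a root $r$, points $b_1,\dots,b_k,c_1,\dots,c_k$, and a $k$-element cluster seen by all points. The only other relations between distinct points are $b_iRc_j$ for $i\ne j$. Let $\G_k^-$ be obtained by collapsing the cluster to a point, and let $\chi_k$ be the Jankov--Fine formula of $\G_k^-$. Thus a finite frame refutes $\chi_k$ iff one of its generated subframes maps p-morphically onto $\G_k^-$. We write $\chi_k$ in letters not used in the formulas $\rho_n$. Clearly $\G_k$ refutes $\chi_k$.

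\medskip
\noindent{\bf Claim:} $\G_l\models\chi_k$ for $l>k$.

\smallskip
\noindent{\em Proof:} Suppose $f$ maps a generated subframe of $\G_l$ p-morphically onto $\G_k^-$. We mark the points of $\G_l$ with primes. Since $f$ does not increase depth, its domain is $\G_l$, only $r'$ is sent to $r$, and each $b_i$ equals $f(b'_{s(i)})$ for some $s(i)$. Now $f(R(b'_{s(i)}))=R(b_i)$ contains every $c_j$ except $c_i$. It follows that each $c_i$ is the image of some $c'_j$, and that necessarily $j=s(i)$. Choose $j\le l$ different from $s(1),\dots,s(k)$. Then $f(b'_j)$ sees all $c_i$, so $f(b_j')=r$, a contradiction.

\medskip
For a nonempty $S\subseteq\{2,3,\dots\}$, let $L$ be the logic of $\{\G_k:k\in S\}$. It is above {\bf S4.2} and is an intersection of $|S|$ connected logics. It suffices to show that $L=M_1\cap\dots\cap M_t$ with all $M_i$ connected implies $t\ge|S|$.

The formula $\rho_n$ is satisfiable in $\G_l$ iff $n\le l$. So by the Claim, $\Box\chi_k\vee\neg\rho_{k+1}\in L$ for all $k\ge 2$. In a connected algebra validating {\bf S4.2}, the value of $\rho_{k+1}$ is regular open, hence $0$ or $1$. Therefore each $M_i$ contains $\chi_k$ or $\neg\rho_{k+1}$.

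For $k\in S$, the formula $\Box\chi_k\vee\neg\rho_k$ is refuted in $\G_k$. So some $M_{i(k)}$ contains neither $\chi_k$ nor $\neg\rho_k$. Then $M_{i(k)}$ contains $\neg\rho_{k+1}$, and hence $\neg\rho_l$ for all $l>k$. Thus the indices $i(k)$, $k\in S$, are distinct.
\end{proof}

\begin{corollary}
For a metrizable space $X$, the set $\Lambda(X)$ contains all logics iff $t(X)=\omega$.
\end{corollary}

\begin{proof}
Forked logics are connected, by Theorem~\ref{forked} applied to $\mathbf R$. So if $t(X)$ is finite, then Lemma~\ref{necfork}(1) and Theorem~\ref{main} show that every member of $\Lambda(X)$ is a finite intersection of connected logics. Now apply Theorem~\ref{degree}. The converse is Theorem~\ref{infinite}.
\end{proof}

We turn to ranks. The idea of using a ladder to name the points of an infinite antichain, and of placing a chain below that antichain, is due to Fine \cite{Fin74a}; see also \cite{She77,Lit02}.

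\begin{theorem}\label{ranks}
Every countable ordinal $\alpha\ge1$ is the rank of a logic. Some logic above {\bf S4.Grz} has no rank.
\end{theorem}

\begin{proof}
Let $I$ be a countable linear order, and let $\iota:I\to\omega-\{0\}$ be injective. The poset $\HH_I$ has points $(n,i)$ for $n\in\omega$ and $i\in\{1,2,3\}$, points $z_n$ for $n\in\omega$, and points $x_s$ for $s\in I$. The three points $(n,i)$ form \emph{layer $n$}. The order is generated by the following rules.
\begin{itemize}
\item $(n+1,i)$ sees $(n,j)$ for $j\ne i$.
\item $z_n$ sees all of layer $n$.
\item $x_s$ sees all layers, the point $z_0$, and the points $x_{s'}$ and $z_{\iota(s')}$ for $s'\le s$.
\end{itemize}
Let $L$ be the logic of the subalgebra of $\HH_I^+$ generated by the upsets. As this algebra is generated by open elements, $L$ is above {\bf S4.Grz}. Define
\begin{gather*}
\varepsilon_{0,i}=\Diamond\Box\theta^3_i,\qquad
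\varepsilon_{n+1,i}=\Diamond\Bigl(\neg\varepsilon_{n,i}\wedge\bigwedge_{j\ne i}\varepsilon_{n,j}\Bigr),\\
\zeta_n=\bigwedge_{i}(\varepsilon_{n,i}\wedge\neg\varepsilon_{n+1,i}),\qquad
\sigma_s=\Diamond\zeta_0\wedge\Diamond\zeta_{\iota(s)}.
\end{gather*}

Consider any valuation on $\HH_I$. The formula $\varepsilon_{0,i}$ holds exactly at the points that see a point of layer $0$ satisfying $\theta_i^3$. If some $\theta^3_i$ fails throughout layer $0$, then $\zeta_0$ and all $\sigma_s$ are false everywhere.

Otherwise, after an automorphism permuting the second coordinates, $\theta^3_i$ holds at $(0,i)$ for each $i$. The points that see exactly two points of layer $n$ are those of layer $n+1$. So by induction $\varepsilon_{n,i}$ holds exactly at the points that see $(n,i)$. Consequently $\zeta_n$ holds exactly at $z_n$, and $\sigma_s$ holds exactly at the points $x_{s'}$ with $s'\ge s$. This case does occur: assign the upset $\{(0,i)\}$ to $q_i$.

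It follows that $\neg\sigma_s\notin L$, and that $\sigma_s\to\Diamond(\sigma_{s'}\wedge\neg\sigma_s)\in L$ for $s'<s$. Substituting $\sigma_s$ for $p$ in $p\to\Box(\neg p\to\neg\sigma_{s'})$, we conclude that
\begin{equation}\label{step}
s'<s\ \text{ and }\ \neg\sigma_{s'}\in L_\gamma\quad\text{imply}\quad\neg\sigma_s\in L_{\gamma+1}.
\end{equation}

Let $I$ be the negative integers. By (\ref{step}) and induction, every $L_\gamma$ contains all $\neg\sigma_s$. So $L$ has no rank.

Now let $I=\alpha+1$. By (\ref{step}) and induction, $\neg\sigma_\gamma\in L_\gamma$ for $\gamma\le\alpha$, so $L_\alpha\ne L$. The poset $\HH_I$ has no infinite ascending chains, so its topology of upsets is scattered. By Lemma~\ref{sound}, $L$ has a rank, which must exceed $\alpha$. Hence the $L_\gamma$ with $\gamma\le\alpha$ are pairwise distinct. Put $M=L_\alpha$. For $\gamma<\alpha$ we have $L\subseteq M\subseteq L_{\gamma+1}$, so $M+\Delta L_\gamma=L_{\gamma+1}$. By induction $M_\gamma=L_\gamma$ for all $\gamma\le\alpha$. Thus $M$ has rank $\alpha$.
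\end{proof}

By Remark~\ref{ordinals}, the sets $\Lambda(\omega^\alpha)$ for $1\le\alpha<\omega_1$ therefore form a strictly increasing chain. We do not claim that different values of $n$ in Theorem~\ref{scattered} always give different sets of logics. For $\beta=0$ they do not.

\begin{remark}
Tame sets belong to the Borel class $\mathbf\Delta^0_3$, and this class cannot be lowered. Let $X$ be completely metrizable, and let $\PP$ be a subalgebra of $X^+$ that refutes {\bf S4.1}. Then some $A\in\PP$ is both dense and codense in a nonempty open set. By the Baire category theorem, $A$ and $X-A$ are not both $G_\delta$. So $\PP$ is contained neither in the $G_\delta$-sets nor in the $F_\sigma$-sets.
\end{remark}

\section{Intermediate logics}\label{int}

For an intermediate logic $J$, let $\sigma J$ be its greatest modal companion. By the Blok--Esakia theorem \cite{CZ97}, $\sigma$ is a bijection from the intermediate logics onto the logics above {\bf S4.Grz}. Let $\Omega(X)$ be the Heyting algebra of open subsets of $X$.

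If $\sigma J$ is the logic of a subalgebra $\PP$ of $X^+$, then the open members of $\PP$ form a Heyting subalgebra of $\Omega(X)$ with logic $J$. Conversely, let $H$ be a Heyting subalgebra of $\Omega(X)$ with logic $J$. The field of sets generated by $H$ is a subalgebra of $X^+$ that validates {\bf S4.Grz} and whose open members are those of $H$. So its logic is $\sigma J$. Hence $J$ is the logic of a Heyting subalgebra of $\Omega(X)$ iff $\sigma J\in\Lambda(X)$, and Theorem~\ref{main} determines these logics for every metrizable $X$.

In \cite{BGL15a} all intermediate logics were obtained from each of $\mathbf R$, $\mathbf Q$, and $\mathbf C$. We can now say exactly which metrizable spaces have this property.

\begin{theorem}
For a metrizable space $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is not scattered.
\item Every logic above {\bf S4.1} is the logic of a subalgebra of $X^+$.
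\item Every intermediate logic is the logic of a Heyting subalgebra of $\Omega(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2): This is Theorem~\ref{mck}.

(2)$\Rightarrow$(3): Each $\sigma J$ is above {\bf S4.Grz}, hence above {\bf S4.1}.

(3)$\Rightarrow$(1): By (3), $\Lambda(X)$ contains every logic above {\bf S4.Grz}. By Theorem~\ref{ranks}, one of these has no rank. So $X$ is not scattered, by Lemma~\ref{sound}.
\end{proof}

\end{document}
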